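\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\title[A short proof of instability of ground states]{A short proof of instability of ground states for the NLS equation with potential on the star graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55; Secondary: 35B35, 35R02}
\keywords{Nonlinear Schr\"odinger equation, star graph, ground state, orbital instability, Lyapunov functional}

\begin{document}

\begin{abstract}
Ardila, Cely and Goloshchapova proved that a ground state of the supercritical NLS equation with potential on a star graph is orbitally unstable if the second derivative of its energy along the $L^2$-invariant scaling is negative. We give a short self-contained proof, based on an explicit Hermitian form of rank two. It uses no virial identity, no modulation of the phase and no spectral information on the linearized operator. It also shows that the hypothesis on $xV'(x)$ can be removed.
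\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the star graph with $N$ infinite edges. This note concerns the Cauchy problem
\begin{equation}\label{NLS}
i\partial_t u=-\Delta_\gamma u+V(x)u-|u|^{p-1}u,\qquad u(0)=u_0,
\end{equation}
on $\Gamma$. Throughout, $p>5$, $\gamma>0$, and $\Delta_\gamma$ is the Laplacian with the vertex conditions
\[
v_1(0)=\ldots=v_N(0),\qquad \sum_{e=1}^N v_e'(0)=-\gamma v_1(0).
\]
The real potential $V=(V_e)_{e=1}^N$ is subject to the following \textit{Assumptions}:
\begin{itemize}
\item[\bf 1.] $V\in L^1(\Gamma)+L^\infty(\Gamma)$.
\item[\bf 2.] $V_e(x)\to0$ as $x\to\infty$, for each $e$.
\item[\bf 3.] $\int_0^\infty V_e|f|^2dx\le 0$ for each $e$ and each $f\in H^1(\mathbb R^+)$.
\end{itemize}

For $V\equiv0$, the ground states of \eqref{NLS} were analysed in \cite{ACFN}. Stable standing waves in the presence of a potential were constructed in \cite{CFN} for subcritical powers. The instability theorem that we reprove is due to Ardila, Cely and Goloshchapova \cite[Theorem 1.4]{ACG}. They require strict inequality in Assumption 3 for $f\neq0$, and also $xV'\in L^1(\Gamma)+L^\infty(\Gamma)$. Their proof follows Fukuizumi and Ohta \cite{FO}. It depends on a virial identity, which they derive from well-posedness in the operator domain, weighted estimates and two approximation arguments.

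There is a second classical route to instability, due to Shatah and Strauss \cite{SS} and to Grillakis, Shatah and Strauss \cite{GSS}. It builds a Lyapunov functional from a negative direction for the Hessian of the action. Gon\c calves Ribeiro \cite{GR} observed that minimality of the ground state on a sphere of $L^{p+1}$ can replace spectral hypotheses. Later versions of this method appear in \cite{COS,FH} and, on a graph, in \cite{ACT}. The usual construction selects a phase by the implicit function theorem and then integrates an auxiliary Hamiltonian flow. Ohta dispensed with the flow, by a coercivity assumption in \cite{O11} and by moving along straight lines in \cite{O14}, while keeping the modulation.

We follow this second route, with straight lines, and remove the modulation. The Lyapunov functional is simply a constant multiple of
\begin{equation}\label{form}
v\longmapsto \im\big[(v,\psi)_2\,(\varphi,v)_2\big],
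\end{equation}
where $\varphi$ is the ground state and $\psi$ is a negative direction. This form is phase invariant and defined on the whole space, and its time derivative is computed in one line. Moreover, we take for $\psi$ a finite difference along the scaling curve instead of its tangent vector. For this reason $V$ is never differentiated.

\subsection{Notation}
A function on $\Gamma$ is an $N$-tuple $v=(v_e)_{e=1}^N$ of complex functions on $\mathbb R^+$. We write $\|\cdot\|_q$ for the norm of $L^q(\Gamma)$, and $(v,w)_2=\sum_e\int_0^\infty v_e\overline{w_e}\,dx$ for the \emph{complex} inner product. The space $H^1=H^1(\Gamma)$ consists of those $v$ with $v_e\in H^1(\mathbb R^+)$ whose components share a value $v(0)$ at the vertex. Its dual is $H^{-1}$, and $\langle\cdot,\cdot\rangle$ is the real pairing that extends $\re(\cdot,\cdot)_2$. Derivatives of functionals are taken over $\mathbb R$. Put
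\[
F_{\gamma,V}(v)=\|v'\|_2^2-\gamma|v(0)|^2+\int_\Gamma V|v|^2dx,\qquad G(v)=\frac{1}{p+1}\|v\|_{p+1}^{p+1}.
\]
The energy $E=\frac12F_{\gamma,V}-G$ is of class $C^2$ on $H^1$, and \eqref{NLS} means $i\partial_tu=E'(u)$ in $H^{-1}$. Finally,
\[
-\omega_0=\inf\{F_{\gamma,V}(v):\ v\in H^1,\ \|v\|_2=1\}.
\]

\subsection{Standing waves and the instability result}
Fix $\omega>\omega_0$ and set
\[
Q(v)=F_{\gamma,V}(v)+\omega\|v\|_2^2,\qquad S(v)=\tfrac12Q(v)-G(v)\quad(\textit{action functional}).
\]
Then $\omega>0$, and $Q^{1/2}$ is an equivalent Hilbert norm on $H^1$ (see the Appendix). The function $e^{i\omega t}\varphi$ solves the equation exactly when $S'(\varphi)=0$. The set $\mathcal G_\omega$ of \emph{ground states} consists of the nonzero critical points of $S$ that have least action among all nonzero critical points.

As in \cite{ACFN,ACG}, for $N\ge2$ the threshold $\gamma^*\in[0,N\sqrt\omega)$ is determined by
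\begin{equation}\label{gstar}
\int_0^1(1-t^2)^{\frac2{p-1}}dt=\frac N2\int_{\frac{\gamma^*}{N\sqrt\omega}}^1(1-t^2)^{\frac2{p-1}}dt.
\end{equation}
For $N=1$ we put $\gamma^*=0$. We need just one variational property of ground states. It is known from \cite{ACG}, and we include a direct proof.

\begin{proposition}\label{GS}
Let $\omega>\omega_0$, $\gamma>\gamma^*$, and let Assumptions 1--3 hold. Then $\mathcal G_\omega\ne\emptyset$, and each $\varphi\in\mathcal G_\omega$ satisfies
\begin{equation}\label{min}
S(\varphi)\le S(v)\quad\text{for all }v\in H^1\text{ with }G(v)=G(\varphi).
\end{equation}
\end{proposition}

\begin{definition}
Let $N_\varepsilon(\varphi)=\{v\in H^1:\inf_{\theta\in\mathbb R}\|v-e^{i\theta}\varphi\|_{H^1}<\varepsilon\}$. The standing wave $e^{i\omega t}\varphi$ is orbitally stable if to each $\varepsilon>0$ there corresponds $\delta>0$ such that all solutions starting in $N_\delta(\varphi)$ remain in $N_\varepsilon(\varphi)$ for $t\ge0$. It is orbitally unstable if this fails.
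\end{definition}

The following statement contains \cite[Theorem 1.4]{ACG}.

\begin{theorem}\label{main}
Let $p>5$, $\omega>\omega_0$, $\gamma>\gamma^*$, and let Assumptions 1--3 hold. Let $\varphi\in\mathcal G_\omega$ and $\varphi^\lambda(x)=\lambda^{1/2}\varphi(\lambda x)$. If $\partial_\lambda^2E(\varphi^\lambda)|_{\lambda=1}$ exists and is negative, then $e^{i\omega t}\varphi$ is orbitally unstable in $H^1(\Gamma)$.
\end{theorem}

Section \ref{S:local} recalls the local theory in $H^1$. Proposition \ref{GS} is proved in Section \ref{S:gs}, and Theorem \ref{main} in Section \ref{S:inst}. The Appendix contains the elementary bounds on $Q$. Beyond textbook functional analysis, we quote only the Brezis--Lieb lemma and the sharp Sobolev inequality on the line.

\section{Local existence results}\label{S:local}

The substitution $u\mapsto e^{-i\omega t}u$ preserves the sets $N_\varepsilon(\varphi)$ and turns \eqref{NLS} into
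\begin{equation}\label{rot}
i\partial_tu=S'(u),\qquad u(0)=u_0.
\end{equation}
We work with \eqref{rot} from now on. A solution on an interval $I$ is understood to belong to $C(I,H^1)\cap C^1(I,H^{-1})$. If $u$ is in this class and $\Psi$ is a $C^1$ functional on $H^1$ whose derivative maps $H^1$ continuously into $H^1$, then
\begin{equation}\label{chain}
\frac d{dt}\Psi(u)=\langle\partial_tu,\Psi'(u)\rangle .
\end{equation}
To see this, form difference quotients in $\Psi(w)-\Psi(v)=\langle w-v,\int_0^1\Psi'(v+\sigma(w-v))\,d\sigma\rangle$.

The next result is standard (cf.\ \cite{CFN}).

\begin{proposition}\label{LWP}
For each $u_0\in H^1$, problem \eqref{rot} has a unique maximal solution, defined on an interval $[0,T)$. It satisfies $S(u(t))=S(u_0)$, and $T=\infty$ if it is bounded in $H^1$.
\end{proposition}

\begin{proof}
Write $S'(u)=Ku-g(u)$, where $K$ is the positive self-adjoint operator associated with $Q$ and $g(u)=G'(u)=|u|^{p-1}u$. The group $e^{-itK}$ is strongly continuous and unitary on $(H^1,Q^{1/2})$. Since $H^1\subset L^\infty$, the map $g:H^1\to H^1$ is Lipschitz on bounded sets. The contraction principle, applied to the equivalent equation
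\[
e^{itK}u(t)=u_0+i\int_0^te^{i\tau K}g(u(\tau))\,d\tau,
\]
gives existence, uniqueness and the continuation criterion. The right-hand side is $C^1$ with values in $H^1$. Therefore, by \eqref{chain},
\[
\frac d{dt}\frac{Q(u)}2=\frac d{dt}\frac{Q(e^{itK}u)}2=\langle Ku,ig(u)\rangle=\langle-iKu+ig(u),g(u)\rangle=\frac d{dt}G(u).\qedhere
\]
\end{proof}

\section{Existence of ground states}\label{S:gs}

Consider the quotient
\[
J(v)=\frac{Q(v)}{\|v\|_{p+1}^2},\qquad m=\inf_{v\in H^1\setminus\{0\}}J(v)>0.
\]
We compare it with its analogue on the line. The soliton
\[
\Phi(x)=\Big(\frac{(p+1)\omega}2\sech^2(\kappa x)\Big)^{\frac1{p-1}},\qquad \kappa=\frac{(p-1)\sqrt\omega}2,
\]
solves $-\Phi''+\omega\Phi=\Phi^p$. It is an optimizer in the sharp Sobolev inequality of Sz.-Nagy \cite{Nagy} (see also \cite{DELL}), whose additive form is
\begin{equation}\label{sob}
\|f'\|_{L^2(\mathbb R)}^2+\omega\|f\|_{L^2(\mathbb R)}^2\ge m_\infty\|f\|_{L^{p+1}(\mathbb R)}^2,\qquad m_\infty=\|\Phi\|_{L^{p+1}(\mathbb R)}^{p-1},
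\end{equation}
for $f\in H^1(\mathbb R)$. We also use the Brezis--Lieb lemma \cite{BL}: if $v_n$ is bounded in $L^q$, $1\le q<\infty$, and $v_n\to v$ a.e., then $\|v_n\|_q^q-\|v_n-v\|_q^q\to\|v\|_q^q$. Below, the test function comes from \cite{ACFN}, and the compactness argument is the classical one of \cite{BL,BN}.

\begin{proof}[\bf Proof of Proposition \ref{GS}]
\textit{Step 1: $m<m_\infty$.} Define $a\ge0$ by $\tanh(\kappa a)=\gamma^*/(N\sqrt\omega)$, so that $-N\Phi'(a)=\gamma^*\Phi(a)$. Let $\eta_e(x)=\Phi(x+a)$ on every edge. Under the substitution $t=\tanh(\kappa x)$, identity \eqref{gstar} becomes $N\int_a^\infty\Phi^{p+1}=\int_{\mathbb R}\Phi^{p+1}$. Thus $\|\eta\|_{p+1}^{p-1}\le m_\infty$, which is also clear when $N=1$. Integration by parts and Assumption 3 give
\[
Q(\eta)=\|\eta\|_{p+1}^{p+1}-(\gamma-\gamma^*)\Phi(a)^2+\int_\Gamma V\eta^2dx<\|\eta\|_{p+1}^{p+1}.
\]
Hence $m\le J(\eta)<m_\infty$.

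\textit{Step 2: $m$ is attained.} Take $v_n$ with $\|v_n\|_{p+1}=1$ and $Q(v_n)\to m$. Along a subsequence, $v_n\to v$ weakly in $H^1$ and uniformly on bounded subsets of $\Gamma$. Put $\tau=\|v\|_{p+1}^{p+1}\in[0,1]$ and
\[
w_n=v_n-v-(v_n(0)-v(0))e^{-x}.
\]
The last term tends to $0$ in $H^1$. So weak convergence and the Brezis--Lieb lemma yield
\[
Q(w_n)\to m-Q(v),\qquad \|w_n\|_{p+1}^{p+1}\to1-\tau.
\]
Also $\int_\Gamma V|w_n|^2dx\to0$, because $V$ is integrable on bounded sets and vanishes at infinity. Since $w_n(0)=0$, we can extend each component by zero to $\mathbb R$ and apply \eqref{sob}:
\[
Q(w_n)+o(1)\ge m_\infty\sum_{e=1}^N\|w_{n,e}\|_{L^{p+1}(\mathbb R^+)}^2\ge m_\infty\|w_n\|_{p+1}^2 .
\]
Let $n\to\infty$, and use $Q(v)\ge m\tau^{2/(p+1)}$. We obtain
\[
m\ge Q(v)+m_\infty(1-\tau)^{\frac2{p+1}}\ge m\tau+m_\infty(1-\tau).
\]
By Step 1 this forces $\tau=1$, and then $J(v)=Q(v)=m$.

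\textit{Step 3.} The Euler--Lagrange equation for $v$ shows that $m^{1/(p-1)}v$ is a critical point of $S$. Every nonzero critical point $\phi$ satisfies $Q(\phi)=\|\phi\|_{p+1}^{p+1}$, whence
\[
S(\phi)=\frac{p-1}{2(p+1)}J(\phi)^{\frac{p+1}{p-1}}.
\]
So ground states exist, and they are the nonzero critical points with $J=m$. In particular, a ground state minimizes $Q$, and hence $S$, on its level set of $G$.
\end{proof}

\section{Instability of standing waves}\label{S:inst}

In this section the hypotheses of Theorem \ref{main} are in force.

\subsection{A negative direction}

\begin{lemma}\label{dir}
There exists $\psi\in H^1$ such that
\[
(\psi,\varphi)_2=0,\qquad\langle S''(\varphi)\psi,\psi\rangle<0,\qquad\langle G'(\varphi),\psi\rangle\ne0.
\]
\end{lemma}

\begin{proof}
\textit{Step 1.} We show that $x\varphi'\in L^2(\Gamma)$ by the usual Agmon-type estimate. Choose $R>0$ with $|V|+|\varphi|^{p-1}\le\omega$ for $x\ge R$, and let $\chi=\min\{(x-R)_+,n\}$ on every edge. The equality $\langle S'(\varphi),\chi^2\varphi\rangle=0$ reads
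\[
\|(\chi\varphi)'\|_2^2+\int_\Gamma(\omega+V-|\varphi|^{p-1})|\chi\varphi|^2dx=\|\chi'\varphi\|_2^2 .
\]
The integral is nonnegative and $|\chi'|\le1$, so $\|\chi\varphi'\|_2\le2\|\varphi\|_2$. Letting $n\to\infty$ proves the claim. Integrating $\partial_\lambda\varphi^\lambda=\lambda^{-1}(x\varphi'+\varphi/2)^\lambda$, we conclude that
\begin{equation}\label{lip}
\|\varphi^\lambda-\varphi\|_2\le C|\log\lambda|.
\end{equation}

\textit{Step 2.} For small real $s$ define
\[
c_s=\frac{(\varphi^{1+s},\varphi)_2}{\|\varphi\|_2^2},\qquad \psi_s=c_s^{-1}\varphi^{1+s}-\varphi .
\]
Then $(\psi_s,\varphi)_2=0$, and $\|\psi_s\|_2=O(|s|)$ by \eqref{lip}. Dilations are strongly continuous on $H^1$, so $\psi_s\to0$ in $H^1\subset L^\infty$ as $s\to0$. By Pythagoras' theorem,
\[
|c_s|^{-2}=1+\|\psi_s\|_2^2/\|\varphi\|_2^2=1+O(s^2).
\]
Since $S$ and $G$ are phase invariant, it follows that
\begin{equation}\label{values}
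\begin{split}
S(\varphi+\psi_s)&=S(|c_s|^{-1}\varphi^{1+s})=S(\varphi^{1+s})+o(s^2),\\
G(\varphi+\psi_s)&=G(|c_s|^{-1}\varphi^{1+s})=(1+s)^{\frac{p-1}2}G(\varphi)+O(s^2).
\end{split}
\end{equation}
The first line uses the mean value theorem and the fact that $S'(v)\to0$ as $v\to\varphi$ in $H^1$.

Now expand the left-hand sides of \eqref{values} at $\varphi$ to second order. As $Q$ is quadratic and $z\mapsto|z|^{p+1}$ is $C^3$, both remainders are $O(\|\psi_s\|_\infty\|\psi_s\|_2^2)=o(s^2)$. The quadratic term for $G$ is $O(\|\psi_s\|_2^2)=O(s^2)$. Recalling that $S'(\varphi)=0$ and $\|\varphi^{1+s}\|_2=\|\varphi\|_2$, we find
\begin{align}
\tfrac12\langle S''(\varphi)\psi_s,\psi_s\rangle&=E(\varphi^{1+s})-E(\varphi)+o(s^2),\label{hess}\\
\langle G'(\varphi),\psi_s\rangle&=\tfrac{p-1}2G(\varphi)\,s+O(s^2).\label{trans}
\end{align}
The right-hand sides of \eqref{hess} for $s$ and $-s$ add up to $s^2\partial_\lambda^2E(\varphi^\lambda)|_{\lambda=1}+o(s^2)$, which is negative for small $s\neq0$. In view of \eqref{trans}, one of $\psi_s$, $\psi_{-s}$ then has all three properties.
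\end{proof}

\subsection{Proof of the main result}
With $\psi$ from Lemma \ref{dir}, define for $v\in H^1$
\[
Bv=\frac{(v,\varphi)_2\,\psi-(v,\psi)_2\,\varphi}{\|\varphi\|_2^2},\qquad A(v)=\frac12\langle iv,Bv\rangle,\qquad P(v)=\langle S'(v),Bv\rangle .
\]
Up to the factor $\|\varphi\|_2^{-2}$, the functional $A$ is the form \eqref{form}. The operator $B$ is complex linear, bounded on $H^1$ and skew-symmetric in $L^2$, and $B\varphi=\psi$. Hence $P$ is phase invariant and $A'(v)=-iBv$. By \eqref{chain}, every solution of \eqref{rot} satisfies
\begin{equation}\label{dA}
\frac d{dt}A(u)=\langle i\partial_tu,Bu\rangle=P(u).
\end{equation}
This identity takes the place of the virial identity. The next lemma is the counterpart of \cite[Lemma 4.4]{GSS} and \cite[Lemma 4.2]{ACG}.

\begin{lemma}\label{key}
There exists $\varepsilon>0$ such that $S(\varphi)-S(v)\le|P(v)|$ for all $v\in N_\varepsilon(\varphi)$.
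\end{lemma}

\begin{proof}
By phase invariance it is enough to treat $\|v-\varphi\|_{H^1}<\varepsilon$. The function
\[
\partial_s^2S(v+sBv)=\langle S''(v+sBv)Bv,Bv\rangle
\]
is continuous in $(s,v)$ and negative at $(0,\varphi)$. So there is $\delta\in(0,1]$ such that it is negative for $|s|\le\delta$ and $\|v-\varphi\|_{H^1}\le\delta$. Since $\langle G'(\varphi),\psi\rangle\ne0$, we may decrease $\delta$ so that $G(\varphi)$ lies strictly between the two numbers $G(\varphi\pm\delta\psi)$. Choose $\varepsilon\in(0,\delta]$ such that it also lies between the numbers $G(v\pm\delta Bv)$ whenever $\|v-\varphi\|_{H^1}<\varepsilon$.

For such $v$ there is $s\in[-\delta,\delta]$ with $G(v+sBv)=G(\varphi)$. By \eqref{min} and concavity in $s$,
\[
S(\varphi)\le S(v+sBv)\le S(v)+sP(v)\le S(v)+|P(v)|.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\varepsilon$ be as in Lemma \ref{key}, and let $u$ solve \eqref{rot} with $u_0=\varphi+s\psi$. Since $S'(\varphi)=0$ and $\langle S''(\varphi)\psi,\psi\rangle<0$, we have $b:=S(\varphi)-S(u_0)>0$ for all small $s>0$.

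Suppose that $u$ never leaves $N_\varepsilon(\varphi)$. By Proposition \ref{LWP}, it is global and $S(u(t))=S(u_0)$. Then \eqref{dA} and Lemma \ref{key} give $|\frac d{dt}A(u(t))|\ge b$. By the mean value theorem,
\[
|A(u(t))-A(u_0)|\ge bt\qquad\text{for all }t\ge0.
\]
This is impossible, because $A$ is bounded on $N_\varepsilon(\varphi)$. Thus $u$ leaves $N_\varepsilon(\varphi)$. As $u_0\to\varphi$ in $H^1$ when $s\to0$, and $\varepsilon$ does not depend on $s$, the standing wave is orbitally unstable.
\end{proof}

\section*{Appendix}

We verify that $0<\omega_0<\infty$ and that $Q^{1/2}$ is equivalent to the $H^1$-norm for $\omega>\omega_0$. Assumption 1, the bound $\|v\|_\infty^2\le2\|v\|_2\|v'\|_2$ and Young's inequality give
\[
\big|F_{\gamma,V}(v)-\|v'\|_2^2\big|\le\tfrac12\|v'\|_2^2+C\|v\|_2^2 .
\]
Hence $\omega_0<\infty$, $Q(v)\le C\|v\|_{H^1}^2$, and $\|v'\|_2^2\le2Q(v)+C\|v\|_2^2$. Together with $(\omega-\omega_0)\|v\|_2^2\le Q(v)$, this proves the equivalence. Finally, if $v=e^{-\mu x}$ on every edge, Assumption 3 yields $F_{\gamma,V}(v)\le N\mu/2-\gamma$. This is negative for small $\mu>0$, so $\omega_0>0$.

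\begin{thebibliography}{99}

\bibitem{ACFN} R. Adami, C. Cacciapuoti, D. Finco, D. Noja, \emph{Variational properties and orbital stability of standing waves for NLS equation on a star graph}, J. Differential Equations 257 (2014), 3738--3777.

\bibitem{ACT} F. Agostinho, S. Correia, H. Tavares, \emph{Classification and stability of positive solutions to the NLS equation on the $\mathcal T$-metric graph}, arXiv:2306.13521.

\bibitem{ACG} A. H. Ardila, L. Cely, N. Goloshchapova, \emph{Instability of ground states for the NLS equation with potential on the star graph}, arXiv preprint, February 2021.

\bibitem{BL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

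\bibitem{CFN} C. Cacciapuoti, D. Finco, D. Noja, \emph{Ground state and orbital stability for the NLS equation on a general starlike graph with potentials}, Nonlinearity 30 (2017), 3271--3303.

\bibitem{COS} S. Correia, F. Oliveira, J. D. Silva, \emph{Mass-transfer instability of ground-states for Hamiltonian Schr\"odinger systems}, arXiv:1912.09691.

\bibitem{DELL} J. Dolbeault, M. J. Esteban, A. Laptev, M. Loss, \emph{One-dimensional Gagliardo--Nirenberg--Sobolev inequalities: remarks on duality and flows}, J. London Math. Soc. (2) 90 (2014), 525--550.

\bibitem{FH} N. Fukaya, M. Hayashi, \emph{Instability theory of stationary solutions for nonlinear Schr\"odinger equations}, arXiv:2610.39830.

\bibitem{FO} R. Fukuizumi, M. Ohta, \emph{Instability of standing waves for nonlinear Schr\"odinger equations with potentials}, Differential Integral Equations 16 (2003), 691--706.

\bibitem{GR} J. M. Gon\c calves Ribeiro, \emph{Instability of symmetric stationary states for some nonlinear Schr\"odinger equations with an external magnetic field}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 54 (1991), 403--433.

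\bibitem{GSS} M. Grillakis, J. Shatah, W. Strauss, \emph{Stability theory of solitary waves in the presence of symmetry, I}, J. Funct. Anal. 74 (1987), 160--197.

\bibitem{O11} M. Ohta, \emph{Instability of bound states for abstract nonlinear Schr\"odinger equations}, J. Funct. Anal. 261 (2011), 90--110.

\bibitem{O14} M. Ohta, \emph{Instability of solitary waves for nonlinear Schr\"odinger equations of derivative type}, SUT J. Math. 50 (2014), 399--415.

\bibitem{SS} J. Shatah, W. Strauss, \emph{Instability of nonlinear bound states}, Comm. Math. Phys. 100 (1985), 173--190.

\bibitem{Nagy} B. Sz.-Nagy, \emph{\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung}, Acta Sci. Math. (Szeged) 10 (1941), 64--74.

\end{thebibliography}

\end{document}
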